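\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\inn}[2]{\langle #1,#2\rangle}

\title{Heat kernel norms on manifolds and related inverse spectral problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the $L^q$ norms of the heat kernel of a closed Riemannian manifold, as functions of time. For $q=2$ they carry the same information as the Laplace spectrum, and it is an old problem whether they determine the round sphere and the other compact rank one symmetric spaces. We solve the corresponding problem for $q=3$: each of these spaces, in each dimension, is determined among all closed Riemannian manifolds by the $L^3$ norms of its heat kernel.

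The proof has an analytic half and a geometric half. In the first we show that, on every closed manifold, the two smallest distinct positive eigenvalues satisfy $(\Lambda-\lambda)(N-1-c)\le (N+1)\lambda$. Here $N$ is the multiplicity of $\lambda$, and $c$ measures the triple products of first eigenfunctions. In the second we show, by differentiating along geodesics, that equality occurs only for harmonic submersions onto rank one symmetric spaces.

It follows that these spaces are determined by their dimension, two eigenvalues with the multiplicity of the first, and the number $c$. The problem for $q=2$ is reduced to an inequality for $c$, but it is not settled here.
\end{abstract}

\tableofcontents

\section{Introduction}

There are three natural ways to recognize a symmetric space from its Laplacian: by the spectrum, by an extremal property of the low eigenvalues, and by the size of the heat kernel. This section describes them and recalls what is known. The new results are collected in Section \ref{sec:results}, which can be read right after the list of notations that closes this section.

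Throughout, $\M$ is a smooth closed connected Riemannian manifold of positive dimension, and $\Delta\ge 0$ is its Laplacian on functions. We write $\lambda<\Lambda$ for the two smallest distinct positive eigenvalues, and $N$ for the multiplicity of $\lambda$.

\subsection{Compact rank one symmetric spaces}

By a \underline{model space} we mean a compact connected symmetric space of rank one, with any scaling of its metric. These are the spheres (the circle included), the real, complex and quaternionic projective spaces, and the Cayley plane. To a model space $\B$ of dimension $m$ we attach a number $d$. It is $m$ for a sphere, and $1,2,4,8$ for the four kinds of projective spaces. The pair $(m,d)$ determines $\B$ up to scaling.

\begin{theorem}[Cartan; see \cite{Hel84}, \cite{Bes78}]\label{thm:cartan}
Let $\B$ be a model space of diameter $\pi/2$. Its distinct eigenvalues are $2j(2j+m+d-2)$, $j=0,1,2,\dots$. The kernel of the orthogonal projection onto the $j$-th eigenspace is a polynomial of degree exactly $j$ in $\cos(2\dist(x,y))$. In particular
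\begin{equation}\label{eq:modeldata}
\lambda=2(m+d),\qquad \Lambda=4(m+d+2),\qquad N=\frac{m(m+d+2)}{2d}.
\end{equation}
\end{theorem}

Note that $\Lambda>2\lambda$ on every model space.

\subsection{The inverse spectral problem}

The following question goes back to Berger \cite{Ber68}; see also \cite{BGM71}.\\

\noindent{\bf Spectral rigidity problem.} Suppose that $\M$ has the same Laplace spectrum as a model space $\B$. Is $\M$ isometric to $\B$?

\begin{theorem}[Berger \cite{Ber68}, Tanno \cite{Tan73}]
The answer is yes when $\B$ is a sphere of dimension at most six.
\end{theorem}

Tanno \cite{Tan80} also gave a positive answer for metrics close to the round one, in every dimension. Real projective spaces were treated recently in \cite{RP26}, and Liu and Xu \cite{LX26} treated complex projective spaces under the assumption that $\M$ is K\"ahler. For spheres of dimension at least seven the problem is open. Any solution has to use infinitely many eigenvalues, for the following reason.

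\begin{theorem}[Colin de Verdi\`ere \cite{CdV87}]\label{thm:cdv}
On a closed connected manifold of dimension at least three, every finite sequence $0<a_1\le\dots\le a_k$ is the sequence of the first $k$ positive eigenvalues, counted with multiplicity, of some Riemannian metric.
\end{theorem}

\subsection{Inequalities between eigenvalues}

By Theorem \ref{thm:cdv}, there is no general upper bound for $\Lambda/\lambda$ in terms of $N$ and the dimension. Known bounds use extra structure, such as homogeneity (Li \cite{Li80}, Harrell and Stubbe \cite{HS97}) or an isometric immersion with controlled mean curvature (El Soufi, Harrell and Ilias \cite{EHI09}).

A different source of bounds is the expansion of products of eigenfunctions. Let $P_\nu$ be the projection onto the eigenspace with eigenvalue $\nu$. If $\varphi$ is real and $\Delta\varphi=\lambda\varphi$, then an integration by parts gives
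\begin{equation}\label{eq:bootstrap}
\sum_\nu(4\lambda-3\nu)\,\|P_\nu(\varphi^2)\|_2^2=0 .
\end{equation}
Sum rules of this kind are the basis of the bootstrap bounds of Bonifacio and Hinterbichler \cite{BH20} for Einstein manifolds, and of Kravchuk, Maz\'a\v{c} and Pal \cite{KMP24} for hyperbolic surfaces. The sum rule that we use is the average of \eqref{eq:bootstrap} over a whole eigenspace.

\subsection{Norms of heat kernels}

Let $k_t(x,y)$ be the heat kernel of $\M$. For $q\ge1$, define
\begin{equation}
h_q(\M;t):=\int_\M\int_\M k_t(x,y)^q\,d\vol(x)\,d\vol(y),\qquad t>0.
\end{equation}
The function $h_1$ is constant and equals the volume. The function $h_2$ equals $\operatorname{Tr}e^{-2t\Delta}$, so to know $h_2$ is to know the spectrum. The spectral rigidity problem is therefore the case $q=2$ of the following one.\\

\noindent{\bf $L^q$ rigidity problem.} Suppose that $h_q(\M;t)=h_q(\B;t)$ for all $t>0$, where $\B$ is a model space. Is $\M$ isometric to $\B$?

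\bigskip

\noindent{\bf Notations.}
\begin{enumerate}
\item $\mu$ is the Riemannian measure divided by the total volume. Functions are real valued, and $\|\cdot\|_2$ and $\inn{\cdot}{\cdot}$ refer to $L^2(\mu)$.
\item $E_\nu$ is the eigenspace with eigenvalue $\nu$, and $\Pi_\nu(x,y)$ is the kernel of $P_\nu$ with respect to $\mu$. Sums over $\nu$ run over distinct eigenvalues.
\item $V:=E_\lambda$, and $\varphi_1,\dots,\varphi_N$ is an orthonormal basis of $V$.
\item We write $\lambda(\M)$, $N(\M)$ and so on when the manifold has to be specified.
\item For vectors $u,v$ in a Euclidean space, $u\otimes v$ is the operator $w\mapsto\inn{v}{w}u$.
\end{enumerate}

\section{Statement of main results}\label{sec:results}

Our first result solves the $L^q$ rigidity problem for $q=3$. Nothing is assumed about the curvature, the topology or the dimension of $\M$.

\begin{theorem}\label{thm:L3}
Let $\B$ be a model space.
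\begin{enumerate}
\item[(a)] If $h_3(\M;t)=h_3(\B;t)$ for all $t>0$, then $\M$ is isometric to $\B$.
\item[(b)] The same conclusion holds if $\dim\M=\dim\B$ and
\begin{equation}\label{eq:asymp}
h_3(\M;t)-h_3(\B;t)=O\big(e^{-(2\lambda(\B)+\Lambda(\B))t}\big)\quad\text{as }t\to\infty .
\end{equation}
\end{enumerate}
\end{theorem}

The function $h_3$ does not determine a general manifold; see the appendix. Theorem \ref{thm:L3} holds because the model spaces are extremal for an inequality that is valid on all closed manifolds. We need two definitions to state it.

\begin{definition}[Cubic moment]
The \underline{cubic moment} of $\M$ is
\begin{equation}
c:=\frac1N\sum_{i,j,k=1}^N\Big(\int\varphi_i\varphi_j\varphi_k\,d\mu\Big)^2=\frac1N\iint\Pi_\lambda(x,y)^3\,d\mu(x)\,d\mu(y).
\end{equation}
We also let $\Lambda_*$ be the smallest eigenvalue $\nu>\lambda$ such that $P_\nu(\varphi\psi)\ne0$ for some $\varphi,\psi\in V$.
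\end{definition}

The number $c$ is non-negative and does not change when the metric is scaled. It is the analogue of the Krein parameter $q_{11}^1$ of an association scheme \cite{BI84}. The number $\Lambda_*$ exists by Lemma \ref{lem:exists} below, and clearly $\Lambda_*\ge\Lambda$.

\begin{definition}[Harmonic submersion]
A surjective Riemannian submersion $\pi:\M\to\B$ is \underline{harmonic} if $\Delta(f\circ\pi)=(\Delta f)\circ\pi$ for all $f\in C^\infty(\B)$.
\end{definition}

An equivalent condition is that the fibers are minimal (Watson \cite{Wat73}).

\begin{theorem}\label{thm:ineq}
\begin{enumerate}
\item[(a)] On every closed connected Riemannian manifold,
\begin{equation}\label{eq:main}
(\Lambda_*-\lambda)(N-1-c)\le(N+1)\lambda .
\end{equation}
Consequently the same inequality holds with $\Lambda$ in place of $\Lambda_*$.
\item[(b)] Equality holds in \eqref{eq:main} if and only if there is a harmonic submersion $\pi$ from $\M$ onto a model space $\B$ such that $V$ is the pullback of the first eigenspace of $\B$. In this case
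\begin{equation}\label{eq:samedata}
\lambda=\lambda(\B),\qquad N=N(\B),\qquad c=c(\B),\qquad\Lambda_*=\Lambda(\B).
\end{equation}
\end{enumerate}
\end{theorem}

Inserting \eqref{eq:modeldata} into the case of equality gives
\begin{equation}\label{eq:cmodel}
c(\B)=\frac{2(m-d)(m+d+2)}{d(m+d+4)},
\end{equation}
which vanishes exactly for spheres. When $c=0$ and $N\ge2$, Theorem \ref{thm:ineq} gives $\Lambda\le 2N\lambda/(N-1)$. The factor $N/(N-1)$ also appears in the bound of Bourguignon, Li and Yau \cite{BLY94} for projective manifolds, where $N$ counts holomorphic sections.

\begin{corollary}\label{cor:finite}
Let $\B$ be a model space with $\dim\M=\dim\B$. If
\begin{equation}
\lambda(\M)=\lambda(\B),\quad N(\M)\ge N(\B),\quad\Lambda(\M)\ge\Lambda(\B),\quad c(\M)\le c(\B),
\end{equation}
then $\M$ is isometric to $\B$. In particular, a manifold $\M$ isospectral to $\B$ satisfies $c(\M)\ge c(\B)$, with equality only if it is isometric to $\B$.
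\end{corollary}

For the sphere, the condition on $c$ takes a simple form.

\begin{corollary}\label{cor:sphere}
Let $\dim\M=n$. Suppose that the first positive eigenvalue is $n$, that it has multiplicity at least $n+1$, and that there is no eigenvalue in $(n,2n+2)$. Suppose also that $\int\varphi^3\,d\mu=0$ for every $\varphi\in V$. Then $\M$ is the unit sphere.
\end{corollary}

The last hypothesis holds, for instance, if some isometry of $\M$ acts on $V$ as $-1$. Under such a symmetry two eigenvalues determine the sphere in every dimension, in contrast with Theorem \ref{thm:cdv}. In dimension two, a related characterization of the round sphere by its first eigenfunctions was given by Burchard and Mart\'inez \cite{BM26}.

We do not solve the spectral rigidity problem. Corollary \ref{cor:finite} shows that it is equivalent to the inequality $c(\M)\le c(\B)$ for all $\M$ isospectral to $\B$, and we have not been able to prove this inequality.

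The geometric half of the proof maps $\M$ into its first eigenspace. This device was used for harmonic manifolds by Besse \cite{Bes78} and Szab\'o \cite{Sza90}. We show that the image has circles as geodesics. Such submanifolds were classified by Little \cite{Lit76} and Sakamoto \cite{Sak77}, and we include the short reflection argument that we need. What is new is that this structure is forced by equality in \eqref{eq:main} alone.

\section{Proof of Theorem \ref{thm:ineq}: Part a)}

\subsection{Preliminaries on products of eigenfunctions}

We will use the product rule
\begin{equation}\label{eq:product}
\Delta(\varphi\psi)=2\lambda\varphi\psi-2\nabla\varphi\cdot\nabla\psi,\qquad\varphi,\psi\in V.
\end{equation}

\begin{lemma}\label{lem:exists}
Some product of two elements of $V$ does not belong to $E_0\oplus V$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:exists}]
Otherwise $E_0\oplus V$ is a finite dimensional algebra. A non-zero $\varphi\in V$ then satisfies a polynomial equation, so it takes finitely many values. As $\M$ is connected, $\varphi$ is constant, which is impossible.
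\end{proof}

Put $\rho:=\sum_i\varphi_i^2$. Summing \eqref{eq:product} over $\varphi=\psi=\varphi_i$, we get
\begin{equation}\label{eq:energy}
\sum_i|\nabla\varphi_i|^2=\lambda\rho-\tfrac12\Delta\rho .
\end{equation}
For an eigenvalue $\nu$, define
\begin{equation}\label{eq:tnu}
\tau_\nu:=\sum_{i,j}\|P_\nu(\varphi_i\varphi_j)\|_2^2=\iint\Pi_\lambda^2\,\Pi_\nu\,d\mu\,d\mu,\qquad r_\nu:=\|P_\nu\rho\|_2^2 .
\end{equation}
These numbers are non-negative, and
\begin{equation}\label{eq:low}
\tau_0=N,\qquad\tau_\lambda=Nc,\qquad r_0=N^2,\qquad\tau_\nu=0\ \text{ for }\lambda<\nu<\Lambda_* .
\end{equation}

\subsection{The sum rule}

\begin{proposition}\label{prop:sum}
For every $A\in\R$,
\begin{equation}\label{eq:sumrule}
\sum_{\nu>\lambda}(\nu-A)\tau_\nu+\sum_{\nu>0}\Big(A-2\lambda+\frac\nu2\Big)r_\nu
=N\big[(N+1)\lambda-(A-\lambda)(N-1-c)\big].
\end{equation}
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:sum}]
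All the series converge, since the functions being expanded are smooth. By Parseval's identity,
\begin{equation}\label{eq:zeroth}
\sum_\nu\tau_\nu=\sum_{i,j}\int\varphi_i^2\varphi_j^2\,d\mu=\int\rho^2\,d\mu=\sum_\nu r_\nu .
\end{equation}
At every point we have
\[
\sum_{i,j}|\nabla(\varphi_i\varphi_j)|^2=2\rho\sum_i|\nabla\varphi_i|^2+\tfrac12|\nabla\rho|^2 .
\]
We integrate this and use \eqref{eq:energy}. The result is
\begin{equation}\label{eq:first}
\sum_\nu\nu\tau_\nu=2\lambda\int\rho^2\,d\mu-\frac12\int|\nabla\rho|^2\,d\mu=\sum_\nu\Big(2\lambda-\frac\nu2\Big)r_\nu .
\end{equation}
Subtracting $A$ times \eqref{eq:zeroth} from \eqref{eq:first} gives
\[
\sum_\nu(\nu-A)\tau_\nu+\sum_\nu\Big(A-2\lambda+\frac\nu2\Big)r_\nu=0 .
\]
Now move the terms containing $\tau_0$, $\tau_\lambda$ and $r_0$ to the right hand side. By \eqref{eq:low}, that side becomes
\[
AN+(A-\lambda)Nc-(A-2\lambda)N^2,
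\]
which is the right hand side of \eqref{eq:sumrule}.
\end{proof}

If $\Lambda_*\le2\lambda$, then the left hand side of \eqref{eq:main} is at most $(N-1)\lambda$, so \eqref{eq:main} holds strictly. If $\Lambda_*>2\lambda$, take $A=\Lambda_*$. By \eqref{eq:low}, every term on the left of \eqref{eq:sumrule} is then non-negative, and \eqref{eq:main} follows.

The inequality with $\Lambda$ is trivial when $N-1-c\le0$, and otherwise follows from $\Lambda\le\Lambda_*$. This proves part (a).

The same argument identifies the case of equality.

\begin{corollary}\label{cor:equality}
Equality holds in \eqref{eq:main} if and only if $\Lambda_*>2\lambda$, $\rho\equiv N$, and
\begin{equation}\label{eq:threeterms}
\varphi\psi\in E_0\oplus V\oplus E_{\Lambda_*}\qquad\text{for all }\varphi,\psi\in V.
\end{equation}
\end{corollary}

\section{Proof of Theorem \ref{thm:ineq}: Part b)}

\subsection{Preliminaries in Riemannian geometry}

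\begin{lemma}\label{lem:pullback}
Let $\pi:\M\to\B$ be a harmonic submersion onto a model space, and suppose that $V$ is the pullback of the first eigenspace of $\B$. Then \eqref{eq:samedata} holds, and there is equality in \eqref{eq:main}.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:pullback}]
First take $\M=\B$. Then $\rho$ is constant by homogeneity. By Theorem \ref{thm:cartan}, $\Pi_\lambda^2$ is a linear combination of $\Pi_0$, $\Pi_\lambda$ and $\Pi_\Lambda$, so \eqref{eq:tnu} gives $\tau_\nu=0$ for $\nu>\Lambda$. Hence $\Lambda_*=\Lambda>2\lambda$, and Corollary \ref{cor:equality} gives equality in \eqref{eq:main}.

In general, every smooth function on $\B$ is a constant plus $\Delta f$ for some $f$, and $(\Delta f)\circ\pi$ has integral zero. So $\pi$ pushes the normalized measure of $\M$ forward to that of $\B$. Pullback by $\pi$ is therefore an $L^2$ isometry that preserves products and commutes with $\Delta$. It follows that $\lambda$, $N$, $c$ and $\Lambda_*$ are the same for $\M$ as for $\B$.
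\end{proof}

\begin{lemma}\label{lem:circles}
Let $\B$ be a compact connected submanifold of positive dimension of a Euclidean space, and let $\kappa>0$. Suppose that every unit speed geodesic $z(s)$ of $\B$ satisfies $z'''=-\kappa^2z'$. Then $\B$ is a model space.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:circles}]
Solving the equation gives
\[
z(s)=z(0)+\frac{\sin\kappa s}{\kappa}\,z'(0)+\frac{1-\cos\kappa s}{\kappa^2}\,z''(0).
\]
Here $z'(0)$ is tangent to $\B$ and $z''(0)$ is normal to $\B$. So the Euclidean reflection in the affine normal space at $z(0)$ sends $z(s)$ to $z(-s)$. Every point of $\B$ lies on a geodesic through $z(0)$. Hence this reflection restricts to an isometry of $\B$ that reverses the geodesics through $z(0)$, and $\B$ is a compact symmetric space.

All geodesics of $\B$ are closed. A maximal flat of $\B$ is a totally geodesic flat torus, and such a torus contains a non-closed geodesic when its dimension is at least two. So $\B$ has rank one.
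\end{proof}

\subsection{The eigenfunction map}

Lemma \ref{lem:pullback} proves one direction of part (b). From now on we assume equality in \eqref{eq:main}, so the conclusions of Corollary \ref{cor:equality} are available. Set
\begin{equation}
\alpha:=\frac{\Lambda_*}2,\qquad\beta:=\frac{\Lambda_*-\lambda}2,\qquad\gamma:=\frac{\Lambda_*-2\lambda}2,\qquad\sigma:=\alpha+\frac{\beta c}2 .
\end{equation}
These four numbers are positive. Equality in \eqref{eq:main} can be rewritten as
\begin{equation}\label{eq:relation}
\beta c=\gamma N-\alpha .
\end{equation}

We regard $V$ as a Euclidean space, with the $L^2(\mu)$ inner product. Define a commutative product on $V$, and its multiplication operators, by
\[
\varphi*\psi:=P_\lambda(\varphi\psi),\qquad L_\varphi\psi:=\varphi*\psi .
\]
The form $\inn{\varphi*\psi}{\chi}=\int\varphi\psi\chi\,d\mu$ is symmetric in its three arguments. Define
\[
\Phi:\M\to V,\qquad\Phi(x):=\sum_i\varphi_i(x)\,\varphi_i .
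\]
Then $\inn{\Phi(x)}{\varphi}=\varphi(x)$ for $\varphi\in V$. Moreover $|\Phi|^2=\rho=N$ and $\Delta\Phi=\lambda\Phi$. Finally, for $z\in V$, put
\begin{equation}\label{eq:P}
Q(z):=\sigma^{-1}\big(\alpha I+\beta L_z-\gamma\,z\otimes z\big).
\end{equation}

\begin{claim}\label{claim:projection}
Let $x\in\M$ and $z=\Phi(x)$. Then $z*z=cz$ and $d\Phi_x\,d\Phi_x^*=\sigma Q(z)$. The operator $Q(z)$ is the orthogonal projection onto the range of $d\Phi_x$, and this range has dimension $m:=\lambda N/\sigma$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:projection}]
Let $\varphi,\psi\in V$. By \eqref{eq:threeterms}, the function $\varphi\psi-\inn\varphi\psi-\varphi*\psi$ lies in $E_{\Lambda_*}$. Therefore
\[
\Delta(\varphi\psi)=\Lambda_*\varphi\psi-\Lambda_*\inn\varphi\psi-(\Lambda_*-\lambda)\,\varphi*\psi .
\]
Comparing this with \eqref{eq:product}, we obtain
\[
\nabla\varphi\cdot\nabla\psi=\alpha\inn\varphi\psi+\beta\,\varphi*\psi-\gamma\,\varphi\psi .
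\]
We have $d\Phi_x^*\varphi=\nabla\varphi(x)$ and $(\varphi*\psi)(x)=\inn{L_z\varphi}{\psi}$. So the last display, evaluated at $x$, says that $d\Phi_x\,d\Phi_x^*=\sigma Q(z)$.

Let $T$ be the range of $d\Phi_x$. Then $Q(z)$ vanishes on $T^\perp$. As $|\Phi|$ is constant, $z\in T^\perp$, so
\[
0=\sigma Q(z)z=\beta\,z*z-(\gamma N-\alpha)z .
\]
By \eqref{eq:relation}, this is $z*z=cz$.

The identity $\Phi*\Phi=c\Phi$ thus holds on all of $\M$. Differentiating it shows that $L_z=c/2$ on $T$. Hence $Q(z)$ acts on $T$ as $\sigma^{-1}(\alpha+\beta c/2)=1$, and it is the orthogonal projection onto $T$. Taking the trace and using \eqref{eq:energy} with $\rho\equiv N$, we get $\sigma\dim T=\sum_i|\nabla\varphi_i(x)|^2=\lambda N$.
\end{proof}

\begin{claim}\label{claim:submersion}
The set $\B:=\Phi(\M)$ is a compact connected embedded submanifold of $V$ of dimension $m\ge1$. If $\B$ is given $\sigma^{-1}$ times the induced metric, then $\Phi:\M\to\B$ is a harmonic submersion, and $V$ is the pullback of the first eigenspace of $\B$.
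\end{claim}

\begin{proof}[Proof of Claim \ref{claim:submersion}]
Fix $x$, $z$ and $T$ as above. Let $W:=(T\oplus\R z)^\perp$, and let $p_W$ be the orthogonal projection onto $W$. Both $Q(z)$ and $z\otimes z$ vanish on $W$, so $L_z=-\alpha/\beta$ on $W$. Consider
\[
F:V\to W\times\R,\qquad F(w):=\big(p_W(w*w-cw),\ |w|^2-N\big).
\]
Its differential at $z$ sends $u\in W$ to $(-2\sigma u/\beta,0)$, and sends $z$ to $(0,2N)$. So it is surjective, and near $z$ the set $F^{-1}(0)$ is a submanifold $S$ of dimension $m$. By Claim \ref{claim:projection}, $\B\subset F^{-1}(0)$. The map $\Phi$ sends a neighborhood of $x$ into $S$ with rank $m$, so its image contains a neighborhood of $z$ in $S$. Hence $\B$ agrees with $S$ near $z$, and $\B$ is an embedded submanifold with $T_z\B=T$.

The identity $d\Phi_x\,d\Phi_x^*=\sigma Q(z)$ says that $\Phi$ is a Riemannian submersion for the stated metric. In particular it preserves inner products of gradients. By the product rule for $\Delta$, the map
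\[
f\longmapsto\Delta(f\circ\Phi)(x)-(\Delta f)(z),\qquad f\in C^\infty(\B),
\]
is a derivation at $z$, that is, a vector $Y\in T$. Testing it on linear functions gives $Y=\lambda z-(\Delta\iota)(z)$, where $\iota:\B\to V$ is the inclusion. The vector $z$ is normal to $\B$. So is $(\Delta\iota)(z)$, which is a multiple of the mean curvature vector. Thus $Y=0$, and $\Phi$ is harmonic.

Every eigenfunction on $\B$ pulls back to an eigenfunction on $\M$ with the same eigenvalue. Every $\varphi\in V$ is the pullback of the function $\inn{\cdot}{\varphi}$ on $\B$. So $\lambda$ is the first positive eigenvalue of $\B$, and the two first eigenspaces correspond.
\end{proof}

\subsection{Differentiating along geodesics}

The tangent projection of $\B$ is the restriction of the quadratic polynomial \eqref{eq:P}. This is enough to determine the geodesics.

\begin{claim}\label{claim:geodesics}
Let $z(s)$ be a unit speed geodesic of $\B$ for the metric induced from $V$. Then $z'''=-(\gamma/\sigma)\,z'$.
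\end{claim}

\begin{proof}[Proof of Claim \ref{claim:geodesics}]
Write $Q=Q(z(s))$, and let $Q'$ be its derivative in $s$. By \eqref{eq:P},
\begin{equation}\label{eq:Pdot}
\sigma Q'=\beta L_{z'}-\gamma\,(z'\otimes z+z\otimes z').
\end{equation}
Since $z$ is a geodesic, $Qz'=z'$ and $Qz''=0$. Since $|z|$ is constant and $|z'|=1$, we also have
\[
\inn z{z'}=0,\qquad\inn z{z''}=-1,\qquad\inn{z'}{z''}=0 .
\]
Differentiating $Qz'=z'$ gives $z''=Q'z'$. By \eqref{eq:Pdot} this reads
\[
\sigma z''=\beta\,z'*z'-\gamma z .
\]
One more derivative gives
\begin{equation}\label{eq:third1}
\sigma z'''=2\beta\,z'*z''-\gamma z' .
\end{equation}
On the other hand, differentiating $Qz''=0$ gives $-Qz'''=Q'z''$. By \eqref{eq:Pdot} this reads
\begin{equation}\label{eq:third2}
-\sigma Qz'''=\beta\,z'*z''+\gamma z' .
\end{equation}
Subtract twice \eqref{eq:third2} from \eqref{eq:third1}. The product $z'*z''$ cancels, and we are left with
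\[
\sigma(I+2Q)z'''=-3\gamma z'=-\gamma(I+2Q)z' .
\]
The operator $I+2Q$ is invertible, so the claim follows.
\end{proof}

As $\gamma>0$, Lemma \ref{lem:circles} shows that $\B$ is a model space. Claim \ref{claim:submersion} provides the required submersion, and Lemma \ref{lem:pullback} gives \eqref{eq:samedata}. The proof of Theorem \ref{thm:ineq} is complete.

\section{Proofs of Theorem \ref{thm:L3} and of the corollaries}

\subsection{A comparison lemma}

\begin{lemma}\label{lem:compare}
Let $\B$ be a model space with $\dim\M=\dim\B$. If
\[
\lambda(\M)=\lambda(\B),\quad N(\M)\ge N(\B),\quad\Lambda_*(\M)\ge\Lambda(\B),\quad c(\M)\le c(\B),
\]
then $\M$ is isometric to $\B$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:compare}]
The space $\B$ gives equality in \eqref{eq:main}. In particular $N(\B)-1-c(\B)>0$, and hence $N(\M)-1-c(\M)>0$. In the region where $c\ge0$ and $N-1-c>0$, the function
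\[
f(N,c):=\frac{N+1}{N-1-c}
\]
is strictly decreasing in $N$ and strictly increasing in $c$. Write $\lambda$ for the common first eigenvalue. By Theorem \ref{thm:ineq}(a),
\[
\frac{\Lambda(\B)}\lambda-1\le\frac{\Lambda_*(\M)}\lambda-1\le f\big(N(\M),c(\M)\big)\le f\big(N(\B),c(\B)\big)=\frac{\Lambda(\B)}\lambda-1 .
\]
So all these inequalities are equalities. By Theorem \ref{thm:ineq}(b), there is a harmonic submersion from $\M$ onto a model space $\B'$ with the same $\lambda$, $\Lambda$ and $N$ as $\B$.

By \eqref{eq:modeldata}, a model space satisfies
\[
\frac\Lambda\lambda=2+\frac4{m+d},\qquad 2(N+1)=(m+d)\Big(\frac{m+d+2}d-1\Big).
\]
The first identity determines $m+d$, and the second then determines $d$. The value of $\lambda$ fixes the scaling. Thus $\B'$ is isometric to $\B$.

Since the dimensions agree, the submersion is a Riemannian covering. If it were non-trivial, then $\B$ would be a real projective space covered by the sphere, or a circle covered by a longer circle. In both cases $\lambda(\M)<\lambda(\B)$, which is false. So the covering is an isometry.
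\end{proof}

Corollary \ref{cor:finite} follows from Lemma \ref{lem:compare}, because $\Lambda_*\ge\Lambda$ and because isospectral manifolds have the same dimension, by Weyl's law.

In the setting of Corollary \ref{cor:sphere}, polarization gives $\int\varphi_i\varphi_j\varphi_k\,d\mu=0$ for all $i,j,k$, so $c(\M)=0$. The unit sphere of dimension $n$ has $\lambda=n$, $N=n+1$ and $\Lambda=2n+2$. So Corollary \ref{cor:finite} applies.

\subsection{Proof of Theorem \ref{thm:L3}: Part b)}

The heat kernel with respect to $\mu$ is
\[
K_t:=\vol(\M)\,k_t=\sum_\nu e^{-\nu t}\,\Pi_\nu,
\]
and this series converges absolutely and uniformly for each $t>0$. Put
\begin{equation}\label{eq:H}
H(\M;t):=\iint K_t^3\,d\mu\,d\mu=\vol(\M)\,h_3(\M;t).
\end{equation}
Expanding the cube, we get
\begin{equation}\label{eq:dirichlet}
H(\M;t)=\sum_{\nu_1,\nu_2,\nu_3}T(\nu_1,\nu_2,\nu_3)\,e^{-(\nu_1+\nu_2+\nu_3)t},
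\end{equation}
where
\[
T(\nu_1,\nu_2,\nu_3):=\iint\Pi_{\nu_1}\Pi_{\nu_2}\Pi_{\nu_3}\,d\mu\,d\mu=\sum\Big(\int\psi_1\psi_2\psi_3\,d\mu\Big)^2 .
\]
In the last sum, $\psi_i$ runs over an orthonormal basis of $E_{\nu_i}$. The essential point is that $T\ge0$, so no cancellation can occur in \eqref{eq:dirichlet}. Moreover $T$ is symmetric, and
\begin{equation}\label{eq:Tvalues}
T(0,\nu,\nu')=\delta_{\nu\nu'}\dim E_\nu,\qquad T(\lambda,\lambda,\nu)=\tau_\nu .
\end{equation}
Collect equal exponents and write $H(\M;t)=\sum_sa_s(\M)e^{-st}$. Only finitely many exponents lie in any bounded interval. By \eqref{eq:Tvalues}, we have $a_0(\M)=1$. The smallest positive $s$ with $a_s(\M)\ne0$ is $2\lambda(\M)$, and its coefficient is $3N(\M)$.

Put $s_0:=2\lambda(\B)+\Lambda(\B)$. Since $2\Lambda(\B)>s_0$, the model space satisfies
\begin{equation}\label{eq:HB}
H(\B;t)=1+3N(\B)\,e^{-2\lambda(\B)t}+N(\B)c(\B)\,e^{-3\lambda(\B)t}+O(e^{-s_0t}).
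\end{equation}
By \eqref{eq:H}, $h_3(\M;t)$ tends to $1/\vol(\M)$ as $t\to\infty$. So \eqref{eq:asymp} implies first that $\vol(\M)=\vol(\B)$, and then that $H(\M;t)-H(\B;t)=O(e^{-s_0t})$. Hence
\begin{equation}\label{eq:coeffs}
a_s(\M)=a_s(\B)\qquad\text{for all }s<s_0 .
\end{equation}
We read off three consequences of \eqref{eq:HB} and \eqref{eq:coeffs}.
\begin{enumerate}
\item[(1)] The smallest positive exponents agree, and so do their coefficients. Thus $\lambda(\M)=\lambda(\B)=:\lambda$ and $N(\M)=N(\B)=:N$.
\item[(2)] We have $Nc(\M)=T(\lambda,\lambda,\lambda)\le a_{3\lambda}(\M)=Nc(\B)$. Thus $c(\M)\le c(\B)$.
\item[(3)] Let $\nu$ be an eigenvalue of $\M$ with $\lambda<\nu<\Lambda(\B)$. Then $3\lambda<2\lambda+\nu<s_0$, so $\tau_\nu\le a_{2\lambda+\nu}(\M)=0$. Thus $\Lambda_*(\M)\ge\Lambda(\B)$.
\end{enumerate}
Lemma \ref{lem:compare} now shows that $\M$ is isometric to $\B$.

\subsection{Proof of Theorem \ref{thm:L3}: Part a)}

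By part (b), we only have to recover $n=\dim\M$ from $h_3$. For $0<t\le1$ we have the standard bounds $0<k_t\le Ct^{-n/2}$ and $h_2(\M;t)\ge C^{-1}t^{-n/2}$, where $C$ depends on $\M$. Recall that $h_1=\vol(\M)$. The upper bound for $k_t$ and the Cauchy--Schwarz inequality $h_2^2\le h_1h_3$ give
\[
\frac{t^{-n}}{C^2\vol(\M)}\le h_3(\M;t)\le C^2\vol(\M)\,t^{-n}.
\]
So the growth of $h_3$ as $t\to0$ determines $n$. This completes the proof of Theorem \ref{thm:L3}.

\appendix

\section{More on the hypotheses}

We record three examples that show the limits of the results.

First, the hypothesis on $c$ cannot be removed from Corollary \ref{cor:finite}. Let $\B$ be a model space of dimension at least three. By Theorem \ref{thm:cdv}, the torus of the same dimension carries a metric that has the same $\lambda$, $N$ and $\Lambda$ as $\B$. Its cubic moment must then exceed \eqref{eq:cmodel}.

Second, the hypothesis on the dimension cannot be removed from Theorem \ref{thm:L3}(b). Let $\M=\B\times\mathcal F$, where $\mathcal F$ has volume one and $2\lambda(\mathcal F)\ge2\lambda(\B)+\Lambda(\B)$. By Theorem \ref{thm:cdv} and scaling, or simply by taking a flat torus or a sphere of large dimension and unit volume with a large enough first eigenvalue, such an $\mathcal F$ is easy to find; for instance, round spheres of unit volume have first eigenvalue tending to $2\pi e$, and arbitrarily large values at unit volume are obtained from the refinement of Theorem \ref{thm:cdv} with prescribed volume due to Lohkamp \cite{Loh96}. Then
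\[
h_3(\M;t)=h_3(\B;t)\,h_3(\mathcal F;t),\qquad h_3(\mathcal F;t)=1+O(e^{-2\lambda(\mathcal F)t}),
\]
so \eqref{eq:asymp} holds although $\M$ is not isometric to $\B$.

Third, $h_3$ is not a complete invariant, even together with the spectrum. For a self-dual lattice $\Gamma\subset\R^n$, expanding the heat kernel in a Fourier series gives
\[
h_3(\R^n/\Gamma;t)=\sum_{\xi,\eta\in\Gamma}e^{-4\pi^2t(|\xi|^2+|\eta|^2+|\xi+\eta|^2)} .
\]
This depends only on the number of pairs of lattice vectors with each given Gram matrix. Witt \cite{Wit41} proved that these numbers are the same for the two even self-dual lattices in $\R^{16}$. So Milnor's isospectral tori \cite{Mil64} have the same function $h_3$, although they are not isometric.

\begin{thebibliography}{BGM71}

\bibitem[BI84]{BI84} E. Bannai and T. Ito, \emph{Algebraic combinatorics I: Association schemes}, Benjamin/Cummings, 1984.

\bibitem[Ber68]{Ber68} M. Berger, Le spectre des vari\'et\'es riemanniennes, \emph{Rev. Roumaine Math. Pures Appl.} 13 (1968), 915--931.

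\bibitem[BGM71]{BGM71} M. Berger, P. Gauduchon and E. Mazet, \emph{Le spectre d'une vari\'et\'e riemannienne}, Lecture Notes in Math. 194, Springer, 1971.

\bibitem[Bes78]{Bes78} A. L. Besse, \emph{Manifolds all of whose geodesics are closed}, Springer, 1978.

\bibitem[BH20]{BH20} J. Bonifacio and K. Hinterbichler, Bootstrap bounds on closed Einstein manifolds, \emph{J. High Energy Phys.} 2020, no. 10, 069.

\bibitem[BLY94]{BLY94} J.-P. Bourguignon, P. Li and S.-T. Yau, Upper bound for the first eigenvalue of algebraic submanifolds, \emph{Comment. Math. Helv.} 69 (1994), 199--207.

\bibitem[BM26]{BM26} A. Burchard and \'A. D. Mart\'inez, A new characterization of the round sphere, arXiv:2611.08751.

\bibitem[CdV87]{CdV87} Y. Colin de Verdi\`ere, Construction de laplaciens dont une partie finie du spectre est donn\'ee, \emph{Ann. Sci. \'Ecole Norm. Sup.} 20 (1987), 599--615.

\bibitem[EHI09]{EHI09} A. El Soufi, E. M. Harrell and S. Ilias, Universal inequalities for the eigenvalues of Laplace and Schr\"odinger operators on submanifolds, \emph{Trans. Amer. Math. Soc.} 361 (2009), 2337--2350.

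\bibitem[HS97]{HS97} E. M. Harrell and J. Stubbe, On trace identities and universal eigenvalue estimates for some partial differential operators, \emph{Trans. Amer. Math. Soc.} 349 (1997), 1797--1809.

\bibitem[Hel84]{Hel84} S. Helgason, \emph{Groups and geometric analysis}, Academic Press, 1984.

\bibitem[KMP24]{KMP24} P. Kravchuk, D. Maz\'a\v{c} and S. Pal, Automorphic spectra and the conformal bootstrap, \emph{Comm. Amer. Math. Soc.} 4 (2024), 1--63.

\bibitem[Li80]{Li80} P. Li, Eigenvalue estimates on homogeneous manifolds, \emph{Comment. Math. Helv.} 55 (1980), 347--363.

\bibitem[Lit76]{Lit76} J. A. Little, Manifolds with planar geodesics, \emph{J. Differential Geom.} 11 (1976), 265--285.

\bibitem[LX26]{LX26} K. Liu and H. Xu, A proof of the spectral rigidity for complex projective space, arXiv:2611.03536.

\bibitem[Loh96]{Loh96} J. Lohkamp, Discontinuity of geometric expansions, \emph{Comment. Math. Helv.} 71 (1996), 213--228.

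\bibitem[Mil64]{Mil64} J. Milnor, Eigenvalues of the Laplace operator on certain manifolds, \emph{Proc. Nat. Acad. Sci. U.S.A.} 51 (1964), 542.

\bibitem[RP26]{RP26} \emph{Real projective space is determined by the spectrum on forms of any one degree}, preprint, arXiv:2612.23989.

\bibitem[Sak77]{Sak77} K. Sakamoto, Planar geodesic immersions, \emph{T\^ohoku Math. J.} 29 (1977), 25--56.

\bibitem[Sza90]{Sza90} Z. I. Szab\'o, The Lichnerowicz conjecture on harmonic manifolds, \emph{J. Differential Geom.} 31 (1990), 1--28.

\bibitem[Tan73]{Tan73} S. Tanno, Eigenvalues of the Laplacian of Riemannian manifolds, \emph{T\^ohoku Math. J.} 25 (1973), 391--403.

\bibitem[Tan80]{Tan80} S. Tanno, A characterization of the canonical spheres by the spectrum, \emph{Math. Z.} 175 (1980), 267--274.

\bibitem[Wat73]{Wat73} B. Watson, Manifold maps commuting with the Laplacian, \emph{J. Differential Geom.} 8 (1973), 85--94.

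\bibitem[Wit41]{Wit41} E. Witt, Eine Identit\"at zwischen Modulformen zweiten Grades, \emph{Abh. Math. Sem. Univ. Hamburg} 14 (1941), 323--337.

\end{thebibliography}

\end{document}
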